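\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lev}{\operatorname{lev}}

\title{Long patterns are abelian 2-avoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word contains a pattern $p$ in the abelian sense if one of its factors can
be cut into non-empty pieces, one for each position of $p$, so that pieces
corresponding to the same variable are anagrams. The pattern is abelian
$q$-avoidable if some infinite word over $q$ letters does not contain it in
this sense. Currie and Visentin proved that all sufficiently long patterns with
two variables are abelian 2-avoidable. We prove this for every number of
variables. More precisely, with $C=40000$, every pattern with $k$ variables and
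length at least $C\times4^{k-1}$ (resp.\ $C\times3^{k-1}$, $C\times2^{k-1}$) is
abelian 2-avoidable (resp.\ 3-avoidable, 4-avoidable). An exponential length is
necessary in all three cases, and the last bound is optimal up to the value
of $C$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{pattern} is a non-empty word $p=p_1\cdots p_N$ whose letters
$A,B,\dots$ are called \emph{variables}. Two words are \emph{abelian
equivalent} if every letter appears equally often in both. An \emph{abelian
occurrence} of $p$ in a word $w$ is a factor $u_1\cdots u_N$ of $w$, with every
$u_i$ non-empty, such that $u_i$ and $u_j$ are abelian equivalent whenever
$p_i=p_j$. We say that $p$ is \emph{abelian $q$-avoidable} if some infinite
word over $q$ letters has no abelian occurrence of $p$. Ordinary avoidability
is obtained by replacing abelian equivalence with equality, and is a weaker
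property. Abelian avoidability goes back to a question of
Erd\H{o}s~\cite{Erdos} on the pattern $AA$. For general patterns, see Currie
and Linek~\cite{CL}.

We are interested in the length that forces a pattern with $k$ variables to be
avoidable over a small alphabet. In the ordinary sense, this is well
understood. Bell and Goh~\cite{BG} showed that length $2^k$ suffices over four
letters, and Rampersad~\cite{Ram} that lengths $3^k$ and $4^k$ suffice over
three and two letters. The optimal lengths, $2^k$ over three letters and
$3\times2^{k-1}$ over two, were found by Ochem and Pinlou~\cite{OP} and by
Blanchet-Sadri and Woodhouse~\cite{BW}. In the abelian sense, the corresponding
results concern one or two variables:

\begin{theorem}[\cite{Dek,Ker,CV,Ros}]\label{thm:known}\leavevmode
\begin{itemize}
\item[(a)] $AAAA$ is abelian 2-avoidable and $AAA$ is abelian
3-avoidable~\cite{Dek}.
\item[(b)] $AA$ is abelian 4-avoidable~\cite{Ker}.
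\item[(c)] Every pattern with two variables and length greater than $118$ is
abelian 2-avoidable~\cite{CV}, and $118$ can be replaced by $14$~\cite{Ros}.
\end{itemize}
\end{theorem}

These results are proved with explicit morphisms. They leave open whether, for
a given $k\ge3$, all sufficiently long patterns with $k$ variables are abelian
2-avoidable, and we know of no published answer. Our main result answers this
question for every $k$. Throughout the paper, $C=40000$.

\begin{theorem}\label{thm:main}
Let $p$ be a pattern with at most $k$ variables.
\begin{itemize}
\item[(a)] If $|p|\ge C\times4^{k-1}$, then $p$ is abelian 2-avoidable.
\item[(b)] If $|p|\ge C\times3^{k-1}$, then $p$ is abelian 3-avoidable.
\item[(c)] If $|p|\ge C\times2^{k-1}$, then $p$ is abelian 4-avoidable.
\end{itemize}
\end{theorem}

The length has to be exponential in $k$. Indeed, suppose that $p$ is not
abelian $q$-avoidable. By compactness, there is an $n$ such that every word of
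length $n$ over $q$ letters has an abelian occurrence of $p$. In an infinite
word, some factor of length $n$ appears infinitely often. Hence $pXp$ is not
abelian $q$-avoidable either, where $X$ is a new variable. Starting from $A$,
we get patterns with $k$ variables and length $2^k-1$ that cannot be avoided
over any finite alphabet. So Theorem~\ref{thm:main}.(c) is optimal up to the
constant. Starting from $AAA$, which is not abelian 2-avoidable~\cite{Dek}, we
get length $2^{k+1}-1$ over two letters. We do not determine the best base of
the exponential in (a) and (b).

A pattern is \emph{$r$-fold} if each of its variables appears at least $r$
times. We deduce Theorem~\ref{thm:main} from the following result, in which the
three pairs $(q,r)$ are those of Theorem~\ref{thm:known}.(a) and (b).

\begin{theorem}\label{thm:fold}
Let $(q,r)\in\{(2,4),(3,3),(4,2)\}$ and let $p$ be an $r$-fold pattern with $k$
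variables.
\begin{itemize}
\item[(a)] If $|p|\ge Ck$, then $p$ is abelian $q$-avoidable.
\item[(b)] Whatever the length of $p$, there is an infinite word over $q$
letters in which the abelian occurrences of $p$ have bounded length.
\end{itemize}
\end{theorem}

In particular, every $C$-fold pattern is abelian 2-avoidable, however many
variables it has.

The difficulty of the abelian setting is that two random words of length $\ell$
are abelian equivalent with a probability that is only polynomially small in
$\ell$, while this event involves $2\ell$ letters. We therefore randomize the
letter counts of the prefixes directly, on a hierarchy of scales. An occurrence
then involves only $O(|p|)$ random choices per scale, and we fix these choices
from the largest scale to the smallest.

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to
Theorem~\ref{thm:fold}. In Section~\ref{sec:local}, we prove a weighted local
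lemma by entropy compression. We use it in Section~\ref{sec:proof} to prove
Theorem~\ref{thm:fold}.

\section{Preliminary results}\label{sec:prelim}

The case $r=2$ of the following claim is used in~\cite{OP}.

\begin{claim}\label{cl:factor}
Let $2\le r\le C$. Every pattern with at most $k$ variables and length at least
$Cr^{k-1}$ has an $r$-fold factor with exactly $k'$ variables and length at
least $Cr^{k'-1}$, for some $k'\ge1$.
\end{claim}

\begin{proof}
We use induction on $k$. If the pattern is $r$-fold, as it is when $k=1$, we
take the whole pattern. Otherwise some variable appears at most $r-1$ times.
Deleting it leaves at most $r$ factors, of total length at least
$Cr^{k-1}-(r-1)$. One of them has length at least $Cr^{k-2}$ and at most $k-1$
variables, and we apply the induction hypothesis to it.
\end{proof}

A word that avoids a factor of $p$ in the abelian sense also avoids $p$. Since
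$r^{k'-1}\ge k'$, Claim~\ref{cl:factor} and Theorem~\ref{thm:fold}.(a) imply
Theorem~\ref{thm:main}.

Our probability spaces are generated by finitely many independent random
variables with finite ranges. We call them \emph{seeds}, to distinguish them
from the variables of a pattern.

\begin{claim}\label{cl:triangular}
Let $E_1,\dots,E_s$ be events. Suppose that for every $i$ there is a seed on
which $E_1,\dots,E_{i-1}$ do not depend, and such that $E_i$ has probability at
most $\rho_i$ given any values of all the other seeds. Then
$\Pr(E_1\cap\dots\cap E_s)\le\rho_1\cdots\rho_s$.
\end{claim}

\begin{proof}
Condition on all the seeds except the one associated with $E_s$. This gives
$\Pr(E_1\cap\dots\cap E_s)\le\rho_s\Pr(E_1\cap\dots\cap E_{s-1})$, and we
conclude by induction.
\end{proof}

\section{A weighted local lemma}\label{sec:local}

Let $\mathcal V$ be a set of seeds and let $\mathcal A$ be a finite set of
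\emph{items}. Every item $P$ has a non-empty \emph{support}
$S(P)\subseteq\mathcal V$ and a \emph{cost} $c_P\ge0$, which is a function of
the seeds in $S(P)$. The \emph{load} of a seed $v$ is
$\sum_{P:\,v\in S(P)}c_P$.

\begin{lemma}\label{lem:local}
Suppose that every support has size at most $D$ and that every seed has
expected load at most $\mu$, where $\mu>0$. Then the seeds can be given values
such that every load is at most $3D\mu$.
\end{lemma}

Resampling arguments of this kind are due to Moser and Tardos~\cite{MT}. The
random choice of what to resample comes from the partial resampling method of
Harris and Srinivasan~\cite{HS}. The layered records below are the normal forms
of Cartier and Foata~\cite{CF}, used for the local lemma by Kolipaka and
Szegedy~\cite{KS}. We give a full proof of the form that we need.

Set $\tau=3D\mu$ and assume, for a contradiction, that for every assignment of
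values some seed has load greater than $\tau$.

\subsection{The algorithm}

Fix an order on $\mathcal V$. The input is a random \emph{table} that contains,
for every seed, an infinite sequence of independent copies of it. Initially,
every seed takes its first value in the table. One step of the algorithm is as
follows.
\begin{enumerate}
\item Let $v$ be the first seed whose current load $L$ is greater than $\tau$.
\item Among the items whose support contains $v$, choose one at random, the
item $P$ having probability $c_P/L$.
\item Give every seed in the support of the chosen item its next value in the
table.
\end{enumerate}
By our assumption, the algorithm can perform any number $t$ of steps.

\subsection{The record}

The \emph{depth} of a step is $1$ if the support of its item is disjoint from
the supports chosen at all earlier steps. Otherwise, it is one more than the
largest depth of an earlier step whose support meets it. Let $I_d$ be the set
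of items chosen at steps of depth $d$. The \emph{record} of the first $t$ steps
is the sequence $(I_1,I_2,\dots)$. The supports of the items of $I_d$ are
pairwise disjoint, and we write $S(I_d)$ for their union. The support of every
item of $I_{d+1}$ meets $S(I_d)$, and $\sum_d|I_d|=t$.

Set $\omega_P=\E(c_P)/\tau$. The \emph{weight} of a sequence $(I_1,I_2,\dots)$
is $\prod_d\prod_{P\in I_d}\omega_P$.

\begin{claim}\label{cl:record}
The probability of producing a given record is at most its weight.
\end{claim}

\begin{proof}
The steps that change a given seed have increasing depths. Thus the record
gives, for every seed, the chronological list of the chosen items whose support
contains it.

It follows that the table and the record determine the whole execution. Indeed,
once the previous steps are known, so are the current values and the seed $v$.
The next item is then the first unused entry in the list of $v$.

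Moreover, for $P\in I_d$, the record alone determines the entries of the table
at which $c_P$ was evaluated when $P$ was chosen. For $u\in S(P)$, this is
entry number $1+|\{d'<d:u\in S(I_{d'})\}|$ of $u$. Distinct pairs $(P,d)$ use
disjoint sets of entries. Given the table, the record therefore has probability
at most the product of the corresponding values $c_P/\tau$. These values are
independent, so the claim follows by taking the expectation over the table.
\end{proof}

\subsection{Analysis of the records}

For $S\subseteq\mathcal V$, consider the sequences $(I_1,\dots,I_s)$ of
possibly empty sets of items with the following properties: the supports within
each $I_d$ are pairwise disjoint, every support in $I_1$ meets $S$, and every
support in $I_{d+1}$ meets $S(I_d)$. Let $Z_s(S)$ be their total weight. We
show by induction on $s$ that
\[
Z_s(S)\le(1+1/D)^{|S|}.
\]
We have $Z_0(S)=1$. For $s\ge1$, the induction hypothesis gives
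$Z_{s-1}(S(I_1))\le(1+1/D)^{D|I_1|}\le3^{|I_1|}$. Every item of $I_1$ has a seed
of $S$ in its support, and distinct items have distinct such seeds. Hence
\[
Z_s(S)\le\sum_{I_1}\prod_{P\in I_1}3\omega_P
\le\prod_{v\in S}\Bigl(1+3\sum_{P:\,v\in S(P)}\omega_P\Bigr)
\le(1+1/D)^{|S|}.
\]

By Claim~\ref{cl:record}, for each $t$ the records of $t$ steps have total
weight at least $1$. The records for $t=1,\dots,s$ are all distinct and are all
counted in $Z_s(\mathcal V)$. So $s\le(1+1/D)^{|\mathcal V|}$ for every $s$.
This contradiction proves Lemma~\ref{lem:local}.

\section{Abelian avoidability of $r$-fold patterns}\label{sec:proof}

In this section, $(q,r)$ is one of the pairs of Theorem~\ref{thm:fold}, so that
\[
q\le4\qquad\text{and}\qquad(q-1)(r-1)\ge3.
\]
The alphabet is $\{1,\dots,q\}$, and $p=p_1\cdots p_N$ is an $r$-fold pattern
with $k$ variables. We write $f(i)$ for the first index at which the variable
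$p_i$ appears. Fix a positive integer $h$ such that
\begin{equation}\label{eq:h}
2^h\ge24h(N+1).
\end{equation}
Let $J$ be a large integer and let $n=16^{Jh+1}$.

\subsection{The random word}

We define a random word $w=w_1\cdots w_n$ made of $16^{Jh}$ blocks of length
$16$. Position $y$ lies in block $m(y)=\lceil y/16\rceil$. The letter counts
are given by a sum of piecewise linear functions, as in L\'evy's construction
of Brownian motion, but with larger amplitudes.

For $0\le j<Jh$ and $0\le t\le16^{Jh-j}$, let $U_{j,t}$ be a uniformly random
vector in $\{0,1,\dots,8^j\}^{q-1}$. For $0\le t\le16^{Jh}$, let $\pi_t$ be a
uniformly random permutation of $16$ elements. All these choices are
independent. The \emph{seeds of level $j$} are $V_{j,t}=U_{j,t}$ if $j\ge1$,
and $V_{0,t}=(U_{0,t},\pi_t)$ if $j=0$.

Let $\phi_j$ be the function that takes the value $U_{j,t}$ at $t16^j$ and is
affine between consecutive multiples of $16^j$. For an integer
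$0\le m\le16^{Jh}$, set
\[
F(m)=(3m,\dots,3m)+\sum_{j\ge1}\phi_j(m),
\qquad
G(m)=\lfloor F(m)\rfloor+U_{0,m},
\]
where the floor is taken coordinatewise. Note that
$G(m)=\lfloor F(m)+\phi_0(m)\rfloor$. The slopes of $\phi_j$ are at most
$2^{-j}$ in absolute value, and the finite sum $\sum_j2^{-j}$ is less than $2$.
So every coordinate of $G(m)-G(m-1)$ belongs to $\{1,\dots,5\}$.

For $a<q$, block $m$ receives $G_a(m)-G_a(m-1)$ copies of the letter $a$. This
makes at most $15$ letters, and we complete the block with copies of the
letter $q$. We sort these $16$ letters and rearrange them according to $\pi_m$.
This defines $w$.

Let $H(y)$ be the sum of $G(0)$ and of the vector that counts the letters
$1,\dots,q-1$ in $w_1\cdots w_y$. Then $H(16m)=G(m)$. For $1\le y\le n$, the
vector $H(y)$ is determined by $G(m(y)-1)$, $G(m(y))$ and $\pi_{m(y)}$, and
\begin{equation}\label{eq:error}
-6<H_a(y)-F_a(m(y))\le1\qquad(1\le a<q).
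\end{equation}

For $0\le j\le Jh$, the \emph{cells of level $j$} are the sets of positions
\[
K_{j,t}=\{y:\ t16^{j+1}<y\le(t+1)16^{j+1}\},\qquad0\le t<16^{Jh-j}.
\]
Cells of different levels are nested or disjoint. If $y\in K_{j,t}$ and $j<Jh$,
then the only seeds of level $j$ on which $H(y)$ can depend are $V_{j,t}$ and
$V_{j,t+1}$. We call them the two seeds \emph{of} this cell.

\subsection{Analysis of the placements}

A \emph{placement} is a sequence $P=(x_0,\dots,x_N)$ of integers with
$1\le x_0<\dots<x_N\le n$, such that $x_i-x_{i-1}$ depends only on the variable
$p_i$. We denote this difference by $\ell_{p_i}$. The placement \emph{meets} a
cell if some $x_i$ lies in the cell. It is \emph{realized} if
\begin{equation}\label{eq:real}
H(x_i)-H(x_{i-1})=H(x_{f(i)})-H(x_{f(i)-1})
\end{equation}
for all $1\le i\le N$. The abelian occurrences of $p$ in $w_2\cdots w_n$
correspond exactly to the realized placements.

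The \emph{level} $\lev(\ell)$ of a length $\ell$ is the largest $j\ge1$ such
that $\ell\ge32\times16^j$, and is $0$ if there is no such $j$. Every length of
level $j$ is less than $512\times16^j$. The \emph{level} of a placement is the
largest level of its lengths $\ell_X$. It is less than $Jh$. We set
\[
u(P)=\Bigl(\frac{15}{16}\Bigr)^{N/16-k}\
\prod_X\Bigl(\frac{56}{8^{\lev(\ell_X)}}\Bigr)^3,
\]
where $X$ ranges over the variables of $p$.

\begin{lemma}\label{lem:prob}
Let $P$ be a placement of level less than $j^*$. Given any values of the seeds
of level at least $j^*$, the probability that $P$ is realized is at most
$u(P)$.
\end{lemma}

\begin{proof}
The product over $X$ comes from the seeds of positive level, and the first
factor from the seeds of level $0$.

\smallskip\noindent\emph{Seeds of positive level.}
Consider an index $i$ such that $f(i)<i$ and $j=\lev(\ell_{p_i})\ge1$. Let
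$E_i$ be the event that every coordinate of
\[
F(m(x_i))-F(m(x_{i-1}))-F(m(x_{f(i)}))+F(m(x_{f(i)-1}))
\]
lies in the open interval $(-14,14)$. This event does not depend on the seeds
of level $0$. By~\eqref{eq:error}, it is implied by~\eqref{eq:real}.

Let $t16^j$ be a multiple of $16^j$ nearest to $m(x_i)$. The seed $U_{j,t}$ has
not been fixed, because $j<j^*$, and its coefficient in $F(m(x_i))$ is at least
$1/2$. Since $\ell_{p_i}\ge32\times16^j$, we have
\[
m(x_{i-1})\le m(x_i)-2\times16^j<(t-1)16^j.
\]
So $F(m(x_0)),\dots,F(m(x_{i-1}))$ do not depend on $U_{j,t}$, and neither do
the events $E_{i'}$ with $i'<i$. Once all the other seeds are fixed, $E_i$
leaves at most $56$ values for each coordinate of $U_{j,t}$. It then has
probability at most $\min(1,56/8^j)^{q-1}$.

Every variable $X$ with $\lev(\ell_X)\ge1$ provides at least $r-1$ such
indices, and $(q-1)(r-1)\ge3$. By Claim~\ref{cl:triangular}, the probability
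that all the events $E_i$ hold is at most
\[
\prod_X\min\bigl(1,56/8^{\lev(\ell_X)}\bigr)^3
\le\prod_X\bigl(56/8^{\lev(\ell_X)}\bigr)^3 .
\]

\smallskip\noindent\emph{Seeds of level $0$.}
Now fix all the seeds of positive level. At most $16k$ indices $i$ satisfy
$f(i)>i-16$. Thus there is a set $T$ of at least $N/16-k$ indices, all
congruent modulo $16$, such that $f(i)\le i-16$ for every $i\in T$.

Let $i\in T$ and $m=m(x_i)$. For $i'\le i-16$, we have
$x_{i'}\le x_i-16\le16(m-1)$, so $H(x_{i'})$ does not depend on $V_{0,m}$.
Hence $V_{0,m}$ affects neither the right-hand side of~\eqref{eq:real} for $i$,
nor the equations~\eqref{eq:real} for the smaller indices of $T$. Fix all the
seeds other than $V_{0,m}$, and let $Y=H_1(x_i)-H_1(x_{i-1})$. We show that $Y$
takes any given value with probability at most $15/16$.
\begin{itemize}
\item Suppose that the interval $(x_{i-1},x_i]$ contains all of block $m$. Then
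$x_i=16m$, and $Y$ is a constant plus the first coordinate of $U_{0,m}$. So
every value has probability at most $1/2$.
\item Otherwise, block $m$ contains the position $x_i$ of this interval and a
position $z$ outside it. Fix $U_{0,m}$ too, and let $c\in\{1,\dots,5\}$ be the
number of letters $1$ in the block. Exactly one of $w_{x_i}$ and $w_z$ is a $1$
with probability $2c(16-c)/(16\times15)\ge1/8$. On this event, exchanging the
two letters is a measure-preserving involution that changes $Y$. So $Y$ differs
from any given value with probability at least $1/16$.
\end{itemize}
By Claim~\ref{cl:triangular}, the equations~\eqref{eq:real} for $i\in T$ hold
together with probability at most $(15/16)^{N/16-k}$. This bound is valid for
all values of the seeds of positive level, so we may multiply it by the
previous one.
\end{proof}

Set
\[
\sigma=16^{h+1}\,k\,(N+1)\,2^{27k}\,(15/16)^{N/16}.
\]
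This number does not depend on $J$.

\begin{lemma}\label{lem:sum}
Let $0\le g<J$ and let $K$ be a cell of level $(g+1)h$. The sum of $u(P)$ over
the placements of level at least $gh$ that meet $K$ is at most
$\sigma2^{-gh}$.
\end{lemma}

\begin{proof}
Let $B=512\times56^3\times\frac{32}{31}$. For every $j\ge0$,
\[
\sum_{\ell:\ \lev(\ell)\ge j}\Bigl(\frac{56}{8^{\lev(\ell)}}\Bigr)^3
\le\sum_{j'\ge j}512\times16^{j'}\times\frac{56^3}{512^{j'}}
=B\times32^{-j}.
\]
A placement that meets $K$ is determined by an index $i$, a position
$x_i\in K$, and its $k$ lengths. Here one of the $k$ lengths must have level at
least $gh$. The sum is therefore at most
\[
(N+1)\times16^{(g+1)h+1}\times kB^k32^{-gh}\times(15/16)^{N/16-k}.
\]
This is at most $\sigma2^{-gh}$, because $\frac{16}{15}B<10^8<2^{27}$.
\end{proof}

\subsection{Choice of the seeds}

We fix the seeds from the top down, $h$ levels at a time. At each round,
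Lemma~\ref{lem:local} loses a factor of order $hN$, which is compensated by the
factor $2^h$ between consecutive bounds in Lemma~\ref{lem:sum}.

\begin{lemma}\label{lem:choice}
Let $g_0$ be an integer such that $0\le g_0<J$ and $\sigma2^{h-g_0}<1$. Then
the seeds can be given values such that no placement of level at least $g_0h$
is realized.
\end{lemma}

\begin{proof}
For $0\le g\le J$, let $\mathcal P_g$ be the set of placements of level at
least $\max(g,g_0)h$. Define
\[
\tau_g=\sigma2^{h-gh}\quad\text{if }g\ge g_0,
\qquad
\tau_g=2^{h-1}\tau_{g+1}\quad\text{if }g<g_0.
\]
We prove the following statement by downward induction on $g$.
\begin{quote}
$(*_g)$ The seeds of level at least $gh$ can be fixed so that, for every cell
$K$ of level $gh$, the conditional expected number of realized placements of
$\mathcal P_g$ that meet $K$ is at most $\tau_g$.
\end{quote}
Statement $(*_J)$ holds because $\mathcal P_J$ is empty. Let $g<J$, and fix the
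seeds of level at least $(g+1)h$ according to $(*_{g+1})$.

Consider a cell of level $(g+1)h$. We claim that the conditional expected
number of realized placements of $\mathcal P_g$ that meet it is at most
$2^{1-h}\tau_g$. If $g<g_0$, this is $(*_{g+1})$, since
$\mathcal P_g=\mathcal P_{g+1}$. If $g\ge g_0$, the placements of
$\mathcal P_g\setminus\mathcal P_{g+1}$ have level in $[gh,(g+1)h)$. By
Lemmas~\ref{lem:prob} and~\ref{lem:sum}, they contribute at most
$\sigma2^{-gh}$. The total is then at most
$\tau_{g+1}+\sigma2^{-gh}=2^{1-h}\tau_g$, as claimed.

We apply Lemma~\ref{lem:local} to the seeds whose level is in $[gh,(g+1)h)$,
with $\mathcal P_g$ as the set of items. The support of $P$ consists of the
seeds of all the cells of these levels that $P$ meets. It has size at most
$D=2h(N+1)$. The cost of $P$ is the probability that $P$ is realized, given all
the seeds of level at least $gh$. Whether $P$ is realized depends only on
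$H(x_0),\dots,H(x_N)$. So, the higher levels being fixed, this cost is a
function of the seeds in the support of $P$.

If $V_{j,t}$ is in the support of $P$, then $P$ meets $K_{j,t-1}$ or $K_{j,t}$.
Each of these cells, when it exists, is contained in a cell of level $(g+1)h$.
Thus every seed has expected load at most $\mu=2\times2^{1-h}\tau_g$.
Lemma~\ref{lem:local} provides values for which every load is at most
\[
3D\mu=24h(N+1)2^{-h}\tau_g\le\tau_g,
\]
by~\eqref{eq:h}. Every placement of $\mathcal P_g$ that meets $K_{gh,t}$ has
$V_{gh,t}$ in its support, so $(*_g)$ follows.

In $(*_0)$, all the seeds are fixed. The number of realized placements of
$\mathcal P_0$ that meet a given cell of level $0$ is then an integer, and it
is at most
\[
\tau_0=2^{(h-1)g_0}\times\sigma2^{h-g_0h}=\sigma2^{h-g_0}<1.
\]
So no placement of $\mathcal P_0$ is realized.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fold}}

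Let $g_0\ge0$ be an integer such that $\sigma2^{h-g_0}<1$. Since $J$ is
arbitrary, Lemma~\ref{lem:choice} gives arbitrarily long words $w_2\cdots w_n$
with no abelian occurrence of $p$ of level at least $g_0h$. This property
passes to prefixes, so by K\H{o}nig's lemma some infinite word over $q$ letters
has it.

Such a $g_0$ always exists, and an occurrence of level less than $g_0h$ has
length less than $512N\times16^{g_0h}$. This proves (b).

To prove (a), we check that $g_0=0$ is allowed when $N\ge40000k$. Take
$h=\lfloor2\log_2N\rfloor$. Then $N^2/2<2^h\le N^2$, and~\eqref{eq:h} holds
because $N\ge40000$. Using $16k(N+1)\le N^2$ and
$\frac1{16}\ln\frac{16}{15}>0.004$, we get
\[
\sigma2^h=32^h\times16k(N+1)\times2^{27k}(15/16)^{N/16}
\le N^{12}\,2^{27k}\,e^{-0.004N}.
\]
For $N\ge40000k$, we have $12\ln N\le0.0032N$ and $27k\ln2\le0.0005N$. Hence
$\sigma2^h<1$, and the infinite word has no abelian occurrence of $p$ at all.
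This completes the proof of Theorem~\ref{thm:fold}, and thus of
Theorem~\ref{thm:main}.

\section{Conclusion}

Let $a_q(k)$ be the least length from which all patterns with at most $k$
variables are abelian $q$-avoidable. We have shown that $a_q(k)$ is finite for
all $q\ge2$ and all $k$, that $a_q(k)=\Theta(2^k)$ for $q\ge4$, and that
\[
2^{k+1}\le a_2(k)\le C\times4^{k-1},
\qquad
2^k\le a_3(k)\le C\times3^{k-1}.
\]
We made no attempt to optimize $C$, and for $k\le2$ the bounds of
Theorem~\ref{thm:known} are much better than ours.

The exponential growth rates of $a_2(k)$ and $a_3(k)$ are not settled here.
There are about $\ell^2$ ways to choose a position and a length at scale
$\ell$, and the probabilities in our argument cannot be smaller than about
$\ell^{-(q-1)(r-1)}$. So the argument does not extend to the case
$(q-1)(r-1)=2$. For $q=r=2$, even Theorem~\ref{thm:fold}.(b) fails, since every
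infinite binary word contains arbitrarily long abelian squares~\cite{EJS}. Is
$a_2(k)$ nevertheless of order $2^k$, as it is for ordinary avoidability?

\end{document}
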